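\documentclass[leqno,12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}[1]{{\mathbf R}^{#1}}
\newcommand{\Rn}{{\mathbf{R}^n}}

\begin{document}

\title[A short proof of the exponent bound]{A short proof of the exponent bound for a convolution inequality in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 39B72, 35Q30; Secondary 42A85, 76D05}


\begin{abstract}
Orum and Ossiander showed by a chaining argument that the inequality $h*h(\xi)\leq B|\xi|^\theta h(\xi)$, which defines the majorizing kernels of the Navier-Stokes equations, has no strictly positive solution on $\Rn$ when $\theta\geq n/2$. We derive their theorem from a single estimate for quantiles of $h$ on dyadic balls. The proof treats all $n\geq1$ and all $\theta\geq n/2$ at once and needs no lemmas. The same estimate identifies the non-decreasing radial weights that can take the place of $|\xi|^\theta$.
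\end{abstract}

\maketitle

\section{Introduction}

Positive solutions of the inequality
\begin{equation}\label{eq:conv}
h*h(\xi)=\int_\Rn h(\xi-\eta)h(\eta)\,d\eta\leq B|\xi|^\theta h(\xi),
\qquad \theta\geq0,\quad B>0,
\end{equation}
are used to dominate Fourier transforms of solutions of the Navier-Stokes equations. Write $\mathcal H^\theta(\Rn)$ for the set of solutions of \eqref{eq:conv} that are positive and finite almost everywhere. The purpose of this note is to give a simpler proof of the main theorem of Orum and Ossiander \cite{OO}:

\begin{theorem}\label{th:main}
Let $n\geq1$. The class $\mathcal H^\theta(\Rn)$ is empty for every $\theta\geq n/2$.
\end{theorem}

From a solution with $\theta\geq n/2$ we read off one positive number $a_k$ for each ball $\{|\xi|<2^{-k}\}$. Evaluating \eqref{eq:conv} at one point of that ball gives
\[
a_0^2+a_1^2+\dots+a_k^2\leq Ca_k,\qquad k\geq0,
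\]
and no positive sequence satisfies these inequalities.

Section \ref{sec:2} recalls where \eqref{eq:conv} comes from and compares this argument with earlier work. The whole proof is in Section \ref{sec:3}, which can be read on its own. Section \ref{sec:4} records a by-product concerning more general weights.

\section{Background and motivation}\label{sec:2}

For the unforced Navier-Stokes equations on $\Rn$ with viscosity $\nu$, the integral formulation in Fourier space gives
\[
|\hat u(\xi,t)|\leq e^{-\nu|\xi|^2t}|\hat u_0(\xi)|
+(2\pi)^{-n/2}\int_0^t|\xi|e^{-\nu|\xi|^2(t-s)}\big(|\hat u|*|\hat u|\big)(\xi,s)\,ds.
\]
If $|\hat u|\leq Mh$ and $h$ satisfies \eqref{eq:conv}, the last term is at most a constant times
\[
M^2|\xi|^{\theta-1}\big(1-e^{-\nu|\xi|^2t}\big)h(\xi).
\]
The coefficient of $h(\xi)$ is bounded for all time when $\theta=1$, and is small for small time when $0\leq\theta<1$. The first case leads to global solutions for small data and the second to local solutions for large data.

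Le Jan and Sznitman \cite{LS} built their stochastic cascade on the kernel $\pi^{-3}|\xi|^{-2}$ in $\R3$, for which $\theta=1$. Bhattacharya et al.\ \cite{FRG} extended the construction to other solutions of \eqref{eq:conv}, which they named majorizing kernels. Theorem \ref{th:main} explains why there is no fully supported kernel with $\theta=1$ in the plane, and later work such as \cite{DPT} cites it for this purpose. Integrable solutions with $\theta=0$ are studied by Carlen, Jauslin, Lieb and Loss \cite{CJLL}.

The only earlier proof of Theorem \ref{th:main} known to us is that of \cite[Section 3]{OO}. It first bounds $h$ from below on balls, using the continuity of a convolution of $L^2$ functions. It then excludes separately the possibilities that $\liminf_{\xi\to0}|\xi|^\theta h(\xi)$ is zero, positive and finite, or infinite. Two of these are handled with Fatou's lemma. The third is divided into the cases $\theta\geq n$, $n/2<\theta<n$ and $\theta=n/2$, and involves chaining along a doubly exponential sequence of levels.

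We keep from \cite{OO} the idea of inserting lower bounds for $h$ near the origin into the convolution. The difference is that we measure $h$ on each ball by a quantile and use all scales in one estimate. A quantile is automatically positive and finite, so no preliminary lower bound is needed. It bounds $h$ from below on most of the ball and from above on part of it, so it controls both sides of \eqref{eq:conv}. This removes the chaining, the appeals to Fatou's lemma and the case distinctions.

The ingredients have classical precedents. Quantiles serve as substitutes for averages in the work of John and Str\"omberg on mean oscillation; see \cite{Str}. Forcing two large sets to overlap is the device in the usual proof of Steinhaus's theorem \cite{Ste}. Playing a scale-invariant upper bound against a logarithmic divergence is familiar from the critical case of Fujita's blow-up problem, as treated by Weissler \cite{W}. No result from these papers is used below.

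\section{Main theorem}\label{sec:3}

We write $|E|$ for the Lebesgue measure of a set $E\subseteq\Rn$.

\begin{definition}\label{def:kernel}
For $\theta\geq0$, the class $\mathcal H^\theta(\Rn)$ consists of the measurable functions $h:\Rn\to[0,\infty]$ such that $0<h<\infty$ almost everywhere and, for some $B>0$, inequality \eqref{eq:conv} holds for almost every $\xi$.
\end{definition}

In \cite[Definition 2]{OO} the function $h$ is also required to be tempered, and positivity and \eqref{eq:conv} are imposed everywhere. Our class therefore contains the one considered there.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $h\in\mathcal H^\theta(\Rn)$. For $j\geq0$ put
\[
D_j=\{\xi\in\Rn:|\xi|<2^{-j}\},\qquad A_j=D_{j+1}\setminus D_{j+2},\qquad
v_j=\tfrac13|A_j|=2^{-jn}v_0 .
\]
Since $0<h<\infty$ almost everywhere, the non-decreasing right-continuous function $t\mapsto|D_j\cap\{h\leq t\}|$ vanishes at $0$ and tends to $|D_j|>v_j$. Let $t_j\in(0,\infty)$ be the first point at which it is at least $v_j$. Then
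\begin{equation}\label{eq:quantile}
|D_j\cap\{h<t_j\}|\;\leq\; v_j\;\leq\;|D_j\cap\{h\leq t_j\}|.
\end{equation}

Fix $k\geq0$. By the right half of \eqref{eq:quantile} there is a nonzero $\xi\in D_k$ at which $h(\xi)\leq t_k$ and \eqref{eq:conv} holds. If $j\leq k$ and $\eta\in A_j$, then both points $\xi/2\pm\eta$ lie in $D_j$. By the left half of \eqref{eq:quantile}, each of the inequalities
\[
h(\xi/2+\eta)\geq t_j,\qquad h(\xi/2-\eta)\geq t_j
\]
fails on at most a third of $A_j$, so both hold on a subset of $A_j$ of measure at least $v_j$. The annuli $A_j$ are disjoint, and hence
\begin{equation}\label{eq:key}
\sum_{j=0}^k v_jt_j^2\leq\int_\Rn h(\xi/2+\eta)\,h(\xi/2-\eta)\,d\eta
=h*h(\xi)\leq B\,2^{-k\theta}t_k .
\end{equation}

Now suppose that $\theta\geq n/2$. With $a_j=2^{-jn/2}t_j>0$ and $C=B/v_0$, estimate \eqref{eq:key} gives
\begin{equation}\label{eq:sequence}
a_0^2+\dots+a_k^2\leq Ca_k\qquad\text{for all }k\geq0.
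\end{equation}
Keeping only the first term, or only the last, shows that $a_0^2/C\leq a_k\leq C$ for every $k$. Putting these bounds back into \eqref{eq:sequence} yields $(k+1)(a_0^2/C)^2\leq C^2$ for every $k$, which is impossible.
\end{proof}

\begin{remark}
The proof uses the hypotheses on $h$ only in the unit ball. Positivity cannot simply be dropped: for $n=1$ the indicator function of $(0,\infty)$ satisfies $h*h(\xi)=|\xi|h(\xi)$.
\end{remark}

\section{General weights and sharpness of the bound}\label{sec:4}

The bound in Theorem \ref{th:main} is known to be sharp, since $|\xi|^{\theta-n}$ belongs to $\mathcal H^\theta(\Rn)$ for $0<\theta<n/2$ by the composition formula for Riesz kernels; compare \cite[Section 4]{OO}. Estimate \eqref{eq:key} also shows what determines the threshold, namely square integrability of $|\xi|^{-\theta}$ at the origin.

\begin{prop}\label{prop:weights}
Let $n\geq1$ and let $w:(0,\infty)\to(0,\infty)$ be non-decreasing. There is a measurable function $h$ on $\Rn$ with $0<h(\xi)<\infty$ and $h*h(\xi)\leq w(|\xi|)h(\xi)$ almost everywhere if and only if
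\begin{equation}\label{eq:criterion}
\int_{|\xi|<1}\frac{d\xi}{w(|\xi|)^2}<\infty .
\end{equation}
\end{prop}

\begin{proof}
Suppose that $h$ exists. In the notation of Section \ref{sec:3}, let $s_k=\sum_{j=0}^k v_jt_j^2$. The derivation of \eqref{eq:key} now gives $s_k\leq w(2^{-k})t_k$. We telescope as in the Abel--Dini theorem on series: for $k\geq1$,
\[
\frac{v_k}{w(2^{-k})^2}\leq\frac{v_kt_k^2}{s_k^2}
=\frac{s_k-s_{k-1}}{s_k^2}\leq\frac1{s_{k-1}}-\frac1{s_k}.
\]
Thus $\sum_{k\geq1}v_k\,w(2^{-k})^{-2}\leq1/s_0<\infty$. The annulus $D_{k-1}\setminus D_k$ has measure $3\cdot4^nv_k$, and $w(|\xi|)\geq w(2^{-k})$ on it, so \eqref{eq:criterion} follows.

Conversely, assume \eqref{eq:criterion} and set
\[
g(\xi)=\frac{(1+|\xi|)^{-n-1}}{w(\min\{|\xi|,1\})},\qquad \xi\neq0 .
\]
This is a non-increasing function of $|\xi|$ and belongs to $L^1\cap L^2$. For $0<|\xi|\leq2$ we have $w(|\xi|)g(\xi)\geq3^{-n-1}$, so the Cauchy--Schwarz inequality gives
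\[
g*g(\xi)\leq\|g\|_{L^2}^2\leq3^{n+1}\|g\|_{L^2}^2\,w(|\xi|)g(\xi).
\]
For $|\xi|>2$ we use the standard observation that one of $\eta$ and $\xi-\eta$ has length at least $|\xi|/2$. It gives
\[
g*g(\xi)\leq2\|g\|_{L^1}\,g(\xi/2)\leq2^{n+2}\|g\|_{L^1}\,g(\xi)
\leq\frac{2^{n+2}\|g\|_{L^1}}{w(1)}\,w(|\xi|)g(\xi).
\]
Hence $h=\varepsilon g$ has the required properties when $\varepsilon>0$ is small enough.
\end{proof}

For example, the weight $w(r)=r^{n/2}\log^\beta(K+1/r)$ is non-decreasing if $\beta\geq0$ and $\log K\geq\max\{1,2\beta/n\}$. It admits a positive solution exactly when $\beta>1/2$.

\end{document}
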